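\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp wave damping rates on tori of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

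\begin{document}

\begin{abstract}
We find the optimal decay rate of damped waves on $\T^d$, for every $d$, when the damping is comparable to the $\beta$th power of the distance to the boundary of a domain that curves away from the undamped lines touching it. The rate is $t^{-1+1/(\beta+7/2)}$ for all $\beta\ge0$, and no smoothness of the damping is needed. Thus the indicator of a ball gives exactly $t^{-5/7}$ in every dimension. For general $C^1$ domains we obtain rates in terms of the order of contact, with an arbitrarily small loss. The proof is an induction on scales for wave packets. We also show that the sharp rate applies to almost every rotation of a smooth convex body, and in dimension three of any smooth body.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies the effect of the shape of the damped set on the decay of waves on $\T^d=\R^d/\Z^d$, in any dimension $d\ge2$. For a nonnegative $W\in L^\infty(\T^d)$, consider
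\[
(\partial_t^2-\Delta+W\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^2(\T^d)\times H^1(\T^d).
\]
We ask for which $\alpha$ all solutions obey
\begin{equation}\label{e:decay}
E(u,t):=\frac12\int_{\T^d}|\nabla u|^2+|\partial_tu|^2\,dx\lesssim t^{-2\alpha}\big(\|u_0\|_{H^2}^2+\|u_1\|_{H^1}^2\big).
\end{equation}
The basic example is a ball.

\begin{theorem}\label{t:ball}
Let $d\ge2$ and $\beta\ge0$. Let $\omega\subset\T^d$ be an open ball of diameter less than $1$, or more generally the projection of an open convex set of diameter less than $1$ whose boundary is $C^2$ with positive principal curvatures. Suppose $W$ vanishes outside $\omega$, and
\[
\dist(x,\partial\omega)^\beta\lesssim W(x)\lesssim\dist(x,\partial\omega)^\beta,\qquad x\in\omega .
\]
Then \eqref{e:decay} holds with
\[
\alpha=1-\frac1{\beta+\frac12+3},
\]
and with no larger $\alpha$.
\end{theorem}

\begin{remark}
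The indicator of a ball therefore has the optimal exponent $5/7$ in every dimension. The indicator of a slab containing the ball has the smaller optimal exponent $2/3$.
\end{remark}

Theorem \ref{t:ball} is a special case of Theorems \ref{t:sharp} and \ref{t:lower} below, which do not require convexity.

\subsection{Background}

If $W$ is bounded below on an open set, then \eqref{e:decay} holds with $\alpha=1/2$. This follows from \cite[Theorem 2.3]{AL14} and the observability of the Schr\"odinger equation \cite{Kom92,AM14}; see \cite{LR05,BH07} for earlier work. If a geodesic avoids the support of $W$, no $\alpha>1$ is possible \cite[Theorem 2.5]{AL14}.

Most of what is known between these bounds concerns $d=2$. For a strip on which $W$ vanishes to order $\beta$, the optimal exponent is $1-\frac1{\beta+3}$ \cite{AL14,Sta17,Kle19,DK20}, and separation of variables extends this to slabs in $\T^d$. Sun \cite{Sun23} discovered that a positively curved boundary in $\T^2$ raises $\beta$ to $\beta+\frac12$. Other shapes were treated by Kleinhenz \cite{Kle25} and by Datchev, Kleinhenz and Prouff \cite{DKP25}. The latter paper is our starting point. It shows that contact of order $\eta\ge1$ with the undamped lines raises $\beta$ to $\beta+\frac1\eta$. These estimates for general shapes require at least nine derivatives of $W$, and matching lower bounds are known for particular dampings \cite{Sun23,AK26}.

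The case $d\ge3$ is among the open questions of \cite[Section 2]{AL14}. The further results that we know there concern dampings that vanish only on a submanifold \cite{LL17,BZ15}, or uniform stabilization \cite{Rou24}. The two-dimensional proofs use two facts: only finitely many directions carry undamped lines, and averaging along one of them leaves an ordinary differential operator. Both fail for a ball in $\T^3$. The complement of the ball contains a slab, so a whole circle of directions is undamped, and infinitely many of them are rational. Averaging along one of these leaves a planar problem with an absorbing obstacle, which has undamped lines of its own.

\subsection{Definitions, notation and main results}

Let $\omega$ be a nonempty proper open subset of $\T^d$, and let
\[
\rho(x)=\dist(x,\T^d\setminus\omega)-\dist(x,\omega).
\]
A line $x+\R v\subset\T^d$ is \emph{undamped} if it misses $\omega$. Following \cite{DKP25}, it is \emph{glancing} if it also meets $\partial\omega$. The \emph{glancing set} $\cG$ consists of the points of $\partial\omega$ on glancing lines. It is compact.

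\begin{assumption}\label{a:main}
The damping $W\in L^\infty(\T^d)$ vanishes outside $\omega$ and has a positive lower bound on each compact subset of $\omega$. Near $\cG$, the set $\omega$ is a domain with $C^1$ boundary, and $\rho^\beta\lesssim W\lesssim\rho^\beta$ on $\omega$, where $\beta\ge0$.
\end{assumption}

\begin{definition}
We call $\omega$ \emph{nondegenerate} if $\partial\omega$ is $C^2$ near $\cG$ and, wherever a glancing line meets $\partial\omega$, the normal curvature in the direction of that line is nonzero.

We say $\omega$ has \emph{order at most} $\eta\in[1,\infty]$ if there is $C$ such that every unit segment close enough to a unit segment of an undamped line meets $\{|\rho|\le r\}$ in a set of length at most $Cr^{1/\eta}$, for all $r>0$.
\end{definition}

Every set has order at most $\infty$. The next lemma, proved in Appendix \ref{app}, shows in particular that nondegenerate sets have order at most $2$.

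\begin{lemma}\label{l:order}
Let $\eta\ge2$ be an integer and let $\partial\omega$ be $C^\eta$ near $\cG$. Suppose that the restriction of a defining function to any glancing line vanishes to order at most $\eta$ at each of its zeros. Then $\omega$ has order at most $\eta$.
\end{lemma}

Our main result is the following.

\begin{theorem}\label{t:sharp}
Under Assumption \ref{a:main}, if $\omega$ is nondegenerate then \eqref{e:decay} holds with $\alpha=1-\frac1{\beta+\frac12+3}$.
\end{theorem}

The second result allows any order of contact.

\begin{theorem}\label{t:general}
Under Assumption \ref{a:main}, if $\omega$ has order at most $\eta$ then \eqref{e:decay} holds for every $\alpha<1-\frac1{\beta+\frac1\eta+3}$.
\end{theorem}

The third result limits the decay.

\begin{theorem}\label{t:lower}
In the setting of Theorem \ref{t:general}, let $\partial\omega$ be $C^2$ near $\cG$ and let $\beta+\frac1\eta>0$. Suppose that some closed geodesic misses $\overline\omega$. Suppose also that each parallel geodesic on which $m=\max\rho$ is positive and small meets $\{\rho\ge m/2\}$ in a set of length $\gtrsim m^{1/\eta}$. Then \eqref{e:decay} fails for every $\alpha>1-\frac1{\beta+\frac1\eta+3}$.
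\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item For $\eta=2$ the last hypothesis of Theorem \ref{t:lower} holds automatically, by Taylor's formula at the maximum of $\rho$. So Theorem \ref{t:sharp} is optimal whenever a closed geodesic misses $\overline\omega$.
\item With $\eta=\infty$, Theorem \ref{t:general} shows that the indicator of any $C^1$ domain gives every $\alpha<2/3$. Slabs show that $2/3$ cannot be increased.
\item For even $\eta$ and small $a>0$, the body $\{x_1^2+\dots+x_{d-1}^2+x_d^\eta<a\}$ satisfies the hypotheses of Theorem \ref{t:lower}, with geodesics parallel to the last axis. So the exponent of Theorem \ref{t:general} is optimal for these $\eta$, in every dimension.
\item For $d=2$ the theorems include the small values of $\beta$ asked about in \cite{Sun23,Kle26}, but our concern is $d\ge3$.
\item We do not obtain the endpoint in Theorem \ref{t:general}, and we do not treat corners at glancing points.
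\end{enumerate}
\end{remark}

The proof has three parts. First, Proposition \ref{p:control} reduces the resolvent estimate to pairing the damping term with test functions that live near undamped subtori and have one derivative transverse to them. Second, Proposition \ref{p:iterate} bounds these pairings by an induction on scales. At each scale a wave packet is absorbed weakly, or absorbed strongly, or lies in a thin layer between these two cases. The transverse derivative makes the thin layer carry little mass, and we pass it to the next scale. This step treats all directions at once, and gives Theorem \ref{t:general}. Third, for nondegenerate $\omega$ the induction gains a power, except at frequencies very close to short closed geodesics. Those are handled without loss by cutoffs that are constant along the geodesics.

Several ideas are borrowed. Induction on subtori is used for observability in \cite{AM14,BZhu25}. Wave packets go back to \cite{CF78}, and induction on scales comes from restriction theory \cite{Bou91,Wol01}. The gain from averaging along a closed geodesic is due to Sun \cite{Sun23}, and cutting at the depth $\delta$ defined below follows \cite{DK20}.

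\subsection{Genericity results}

In \cite{DKP25}, Sard's theorem is used to show that almost every rotation of a plane curve has nonzero curvature at its glancing points. Here is a counterpart in higher dimensions.

\begin{proposition}\label{p:generic}
Let $\omega_0\subset\R^d$ be a domain with $C^\infty$ boundary and diameter less than $1$. Suppose that $\omega_0$ is convex or that $d\le3$. Then for almost every $\mathcal R\in SO(d)$, the projection $\omega$ of $\mathcal R\omega_0$ to $\T^d$ is nondegenerate.
\end{proposition}

The closure of such a set misses a slab, and hence a closed geodesic. Theorems \ref{t:sharp} and \ref{t:lower} then give the following.

\begin{corollary}
For these $\omega$, and any $W$ as in Assumption \ref{a:main}, the estimate \eqref{e:decay} holds if and only if $\alpha\le1-\frac1{\beta+\frac12+3}$.
\end{corollary}

\section{Reduction to a pairing estimate}

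Let $P_\la=-\Delta+i\la W-\la^2$. By \cite[Theorem 2.4]{BT10}, in the form given in \cite[Proposition 2.4]{AL14}, \eqref{e:decay} holds if and only if $\|P_\la^{-1}\|_{L^2\to L^2}\lesssim\la^{1/\alpha-1}$ for large $\la$. From now on $\la$ is large, unlabelled norms are $L^2$ norms, and
\[
\gamma=\beta+\frac1\eta,\qquad \delta=\la^{-\frac1{\gamma+2}},
\]
with $\eta=2$ in the nondegenerate case. The exponent $\alpha=1-\frac1{\gamma+3}$ corresponds to the bound $\|P_\la^{-1}\|\lesssim\delta^{-1}$.

For $u\in H^2(\T^d)$ put $f=P_\la u$ and
\[
D^2=\la\|W^{1/2}u\|^2+\|f\|^2+\la^{-2}\|u\|^2 .
\]
Taking the imaginary part of $\ip fu$, and using that $W$ is bounded, we get
\begin{equation}\label{e:D}
D^2\le\|f\|\|u\|+\|f\|^2+\la^{-2}\|u\|^2,\qquad \|\la Wu\|\lesssim\la^{1/2}D .
\end{equation}

A \emph{subtorus} $H$ is a closed connected subgroup, possibly $\{0\}$. We use the same letter for its tangent space. We write $k=k_H+k_\perp$ for the orthogonal decomposition of a vector, and $\nabla_\perp$ for the gradient along $H^\perp$. The \emph{spectrum} of a function is the set of $k$ for which $e^{ik\cdot x}$ occurs in its Fourier series. Set
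\[
Z_H=\{x:(x+H)\cap\omega=\varnothing\},\qquad [\phi]_H=\|\phi\|+\|\nabla_\perp\phi\|+\|(\Delta+E)\phi\|,
\]
where $E=\la^2$ except in Proposition \ref{p:control} and its proof.

\begin{proposition}\label{p:control}
For each subtorus $H$, let $\cO_H$ be an $H$-invariant open set containing $Z_H$. There are a finite family $\mathcal H$ of subtori, a compact set $\mathcal C\subset\omega$ and a constant $C$ with the following property. For all $E\in\R$ and $h\in L^2$ we can write
\[
h=g+\sum_{H\in\mathcal H}(\Delta+E)\phi_H,\qquad \|g\|+\sum_{H\in\mathcal H}[\phi_H]_H\le C\|h\|,
\]
where $g$ vanishes outside $\mathcal C$ and $\phi_H$ vanishes outside $\cO_H$.
\end{proposition}

\begin{proposition}\label{p:pair}
Under Assumption \ref{a:main}, each $Z_H$ has an $H$-invariant open neighborhood $\cO_H$ such that, for all $u$ and all $\phi\in H^2$ vanishing outside $\cO_H$,
\begin{equation}\label{e:pair}
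|\ip{\la Wu}\phi|\lesssim\la^\e\delta^{-1/2}D\,[\phi]_H
\end{equation}
holds
\begin{enumerate}
\item for every $\e>0$, if $\omega$ has order at most $\eta$;
\item with $\e=0$, if $\omega$ is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:sharp} and \ref{t:general}]
Apply Proposition \ref{p:control} with $E=\la^2$, $h=u$, and the sets $\cO_H$ of Proposition \ref{p:pair}. Since $W$ is bounded below on $\mathcal C$,
\[
\|u\|^2=\ip ug+\sum_{H\in\mathcal H}\ip{i\la Wu-f}{\phi_H}\lesssim\la^\e\delta^{-1/2}D\|u\| .
\]
Thus $\|u\|^2\lesssim\la^{2\e}\delta^{-1}D^2$. As $\delta^{-1}\le\la^{1/2}$, inserting \eqref{e:D} and absorbing terms gives $\|u\|\lesssim\la^{2\e}\delta^{-1}\|f\|$.
\end{proof}

\section{Proof of Proposition \ref{p:control}}

We prove the statement for any flat torus $X=\R^n/\Gamma$, and for $h$ with spectrum in any coset of the dual lattice. The functions $g$ and $\phi_H$ will have spectrum in the same coset, and $\mathcal H$, $\mathcal C$, $C$ will not depend on the coset. Norms and supports make sense because $|h|$ is periodic. We use induction on $n$. For $n=0$ take $g=h$.

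1) The support condition on $\phi_{\{0\}}$ can be arranged at the end. Indeed, let $\chi\in C_c^\infty(\cO_{\{0\}})$ equal $1$ near $Z_{\{0\}}=X\setminus\omega$. Replace $\phi_{\{0\}}$ by $\chi\phi_{\{0\}}$, and add $(\Delta+E)((1-\chi)\phi_{\{0\}})$ to $g$. The added term is supported in a fixed compact subset of $\omega$, and has norm $\lesssim[\phi_{\{0\}}]_{\{0\}}$.

2) Let $E\le E_0$, for any fixed $E_0\ge0$. Take a closed ball $B\subset\omega$, and let $\Pi$ project onto the frequencies with $|k|^2\le E_0+1$. After multiplication by a character, the range of $\Pi$ lies in a fixed finite-dimensional space of trigonometric polynomials. None of these except $0$ vanishes on $B$. Hence $\Pi1_B\Pi$ has a uniformly bounded inverse on the range of $\Pi$. Take $g=1_B(\Pi1_B\Pi)^{-1}\Pi h$. Then $\Pi(h-g)=0$, and we take $\phi_{\{0\}}=(\Delta+E)^{-1}(h-g)$.

3) Let $E=\mu^2$ with $\mu$ large, and fix a unit vector $v$. We claim that there is $\sigma_v>0$ such that every $h$ with spectrum in $B(\mu v,\sigma_v\mu)$ has a decomposition of the required kind, up to a remainder of norm $O(\mu^{-1})\|h\|$.

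Let $H$ be the closure of $\R v$, and write $h=\sum_\zeta e^{i\zeta\cdot x}h_\zeta(x_\perp)$ with $\zeta\in H$. Apply the induction hypothesis to each $h_\zeta$ on $X/H$, using the open set $(\omega+H)/H$, the sets $\cO_{H'}/H$ for $H'\supset H$, and the energy $E-|\zeta|^2$. Summing in $\zeta$ gives
\[
h=g'+\sum_{H'\supset H}(\Delta+E)\phi_{H'},
\]
where the $\phi_{H'}$ are as required and $\|g'\|\lesssim\|h\|$. The function $g'$ vanishes outside a compact set $\mathcal C'\subset\omega+H$ that depends only on $H$. On its spectrum, $|k_H-\mu v|\le\sigma_v\mu$.

Every ray from $\mathcal C'$ in the direction $v$ enters $\omega$. So we can cover $\mathcal C'$ by finitely many closed balls $B_j$, and find $t_j>0$ and $\sigma\in(0,1)$, such that $B_j+\overline B(t_jv,2t_j\sigma)\subset\omega$. Split $g'=\sum g_j$ into pieces with disjoint supports, $g_j$ vanishing outside $B_j$. Let $\Psi$ be the Fourier multiplier $\psi((k-\mu v)/\sigma\mu)$, where $\psi\in C_c^\infty(B(0,1))$ equals $1$ on $B(0,1/2)$. Set $\sigma_v=\sigma^2/64$.

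On the spectrum of $(1-\Psi)g'$ we have $|k_\perp|\ge\sigma\mu/4$, and so $|k|^2-\mu^2\gtrsim|k|^2$. Hence $(\Delta+E)^{-1}(1-\Psi)g'$ has $H^1$ norm $\lesssim\|h\|$, and we add it to $\phi_{\{0\}}$. We also add
\[
\phi_j=-i\int_0^{t_j/2\mu}e^{it(\Delta+E)}\Psi g_j\,dt,
\]
which satisfies
\[
\|\phi_j\|_{H^1}\lesssim\|h\|,\qquad \Psi g_j=(\Delta+E)\phi_j+e^{it_j(\Delta+E)/2\mu}\Psi g_j .
\]
By nonstationary phase, the convolution kernel of $e^{it_j\Delta/2\mu}\Psi$ on $\R^n$ has $L^1$ norm $O(\mu^{-1})$ outside $B(t_jv,2t_j\sigma)$. So the last term is $O(\mu^{-1})\|h\|$ outside a fixed compact subset of $\omega$. This proves the claim.

4) Cover the unit sphere by finitely many balls $B(v,\sigma_v)$, and split the spectrum of a general $h$ accordingly. On the part left over, $\big||k|^2-\mu^2\big|\gtrsim|k|^2+\mu^2$, and we simply invert $\Delta+E$. For large $\mu$ the total remainder has norm at most $\|h\|/2$. Iterating and summing the series removes it. \qed

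\section{Wave packets near an undamped subtorus}

If $Z_H$ is empty, take $\cO_H=\varnothing$ in Proposition \ref{p:pair}. If $H=\{0\}$, take $\cO_H=\T^d$; then $\la\|\phi\|\lesssim[\phi]_H$, and \eqref{e:pair} follows from \eqref{e:D}. So fix $H\ne\{0\}$ with $Z=Z_H$ nonempty, and put
\[
\cO_H=\{\dist(\cdot,Z)<c_0\},\qquad \cN=\{\dist(\cdot,Z)<3c_0\}.
\]
For a function $w\ge0$, let $w_r^+(x)$ and $w_r^-(x)$ be its essential supremum and infimum on the open ball $B(x,r)$.

\begin{lemma}\label{l:geom}
There are arbitrarily small balls $B_1,\dots,B_N$, unit vectors $e_i\perp H$, and positive constants $c_0,c,C_0$, such that $\rho\le-c$ on $\cN\setminus\bigcup B_i$ and the following hold for small $r$.
\begin{enumerate}
\item[(a)] For $x\in B_i$ and $0\le t\le c$ we have $\rho(x+te_i)\ge\rho(x)+t/2$. If also $t\ge4r$, then $W_r^+(x)\le C_0W_r^-(x+te_i)$.
\item[(b)] On each unit segment that starts in $\cN$ at an angle at most $c$ with $H$, the integral of $(W_r^+-C_0W_r^-)_+$ is $O(r^\gamma)$.
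\item[(c)] If $\omega$ is nondegenerate, then $\rho$ is $C^2$ on the $c$-neighborhood of each $B_i$. There $\nabla^2\rho(w,w)\le-c|w|^2$ for all $w$ at an angle at most $c$ with $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in Z\cap\overline\omega$. Every line in $z+H$ is undamped, so $z\in\cG$ and the inner normal $e$ at $z$ is orthogonal to $H$. At almost every point, $\nabla\rho$ is the inner normal at a nearest boundary point. Hence $\partial_e\rho\ge1/2$ near $z$, which is the first part of (a). The second part follows from $W\approx\rho^\beta$, because $\rho(x+te)-r\ge\rho(x)+r$. In the nondegenerate case $\rho\le0$ on $z+H$, so $\nabla^2\rho(z)$ is negative definite on $H$. This gives (c) near $z$. Cover the compact set $Z\cap\overline\omega$ by finitely many such balls, and then take $c_0$ and $c$ small.

The segments in (b) are close to undamped ones, so they come near $\overline\omega$ only close to $\cG$. There $(W_r^+-C_0W_r^-)_+\lesssim r^\beta1_{\{|\rho|\le2r\}}$ if $C_0$ is large. Now (b) follows from the definition of order.
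\end{proof}

Call a measurable set \emph{$r$-thin} if it is covered by measurable sets $S_1,\dots,S_N$ such that every segment of length $c$ parallel to $e_i$ meets $S_i$ in a set of diameter at most $r$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{l:thin}
If $S$ is $r$-thin, then $\|F\|_{L^2(S)}^2\lesssim r\big(\|F\|^2+\|F\|\|\nabla_\perp F\|\big)$.
\end{lemma}

Fix a small $\e>0$ and put
\[
R=\la^\e,\qquad \Lambda=\la^{\e^2},\qquad U(t)=e^{it(\Delta+\la^2)} .
\]
Implicit constants may depend on $\e$, but $C$ in $\la^{C\e}$ is absolute. \emph{Negligible} means $O(\la^{-M})$ for every $M$. At a scale $s\in(0,1]$ we always write $r=\Lambda s$.

\begin{lemma}\label{l:packets}
For each $s$ there is an isometry $\cT:L^2(\T^d)\to L^2(\T^d_x\times\R^d_\xi)$, commuting with translations in $x$, with these properties.
\begin{enumerate}
\item[(a)] $\cT v$ vanishes unless $\xi$ is within $1/s$ of the spectrum of $v$. The spectrum of $\cT^*a$ is within $1/s$ of the set of $\xi$ in the support of $a$.
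\item[(b)] $\|\cT v\|_{L^2(S\times\R^d)}\le\|v\|_{L^2(S+B(0,r))}$, up to a negligible multiple of $\|v\|$.
\item[(c)] For $0\le t\le s^2$, the function $U(t)\cT^*a$ differs by a negligible multiple of $\|a\|$ from a function $\Phi$ such that, for every measurable $w:\T^d\to[0,\infty]$,
\[
\int w|\Phi|^2\le\iint w_r^+(x+2t\xi)\,|a(x,\xi)|^2\,dx\,d\xi .
\]
\end{enumerate}
\end{lemma}

A \emph{packet} is a pair $p=(x,\xi)$, and its \emph{ray} is $t\mapsto x+2t\xi$. Put
\[
W^\pm(t,p)=W_r^\pm(x+2t\xi),\qquad \theta^\pm(J,p)=\la\int_JW^\pm(t,p)\,dt .
\]
Thus $\theta^\pm$ are upper and lower measures of the absorption of the packet during the time interval $J$. We will estimate
\[
I_T(v)=\int_0^T\ip{\la Wu}{U(t)v}\,dt .
\]
By \eqref{e:D} and Duhamel's formula,
\begin{equation}\label{e:crude}
|I_T(v)|\lesssim T\la^{1/2}D\|v\|,\qquad
|\ip{\la Wu}\phi|\le\frac{|I_T(\phi)|}T+\sup_{t\le T}\big|I_t\big((\Delta+\la^2)\phi\big)\big| .
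\end{equation}

\begin{lemma}\label{l:basic}
Let $T\le s^2$, let $a\in L^2$ have bounded support, and let $|b(t,p)|\le1$. Put $v(t)=U(t)\cT^*(b(t,\cdot)a)$ and $I[b]=\int_0^T\ip{\la Wu}{v(t)}\,dt$. Then
\begin{equation}\label{e:weak}
|I[b]|\lesssim T^{1/2}D\Big(\int_0^T\|(\la W^+)^{1/2}ba\|^2dt\Big)^{1/2}+TD\|a\| .
\end{equation}
If $b$ is Lipschitz in $t$ with $|\partial_tb|\le\la^4$, then
\begin{equation}\label{e:strong}
\big|I[b]-\ip u{v(T)-v(0)}\big|\lesssim T^{1/2}D\Big(\int_0^T\Big\|\frac{a\,\partial_tb}{(\la W^-)^{1/2}}\Big\|^2dt\Big)^{1/2}+TD\|a\| .
\end{equation}
If $\theta^-=\theta^-([0,T],\cdot)\ge\la^{-2}$ on the support of $a$, then
\begin{equation}\label{e:mass}
|\ip u{\cT^*a}|\lesssim D\|(T/\theta^-)^{1/2}a\|+T\la^{1/2}D\|a\| .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e:weak}, use $|\ip{\la Wu}\Phi|\le D\|(\la W)^{1/2}\Phi\|$ and Lemma \ref{l:packets}(c) with $w=\la W$. For \eqref{e:strong}, integrate the identity
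\[
\frac d{dt}\ip u{v(t)}=\ip{\la Wu+if}{v(t)}+\ip u{U(t)\cT^*(a\,\partial_tb)} .
\]
In the last term use $|\ip u\Phi|\le D\|(\la W)^{-1/2}\Phi\|$ and Lemma \ref{l:packets}(c) with $w=1/(\la W)$. The negligible errors are harmless since $\|u\|\le\la D$. For \eqref{e:mass}, apply \eqref{e:strong} with $b=\theta^-([t,T],\cdot)/\theta^-$, and bound $I[b]$ by \eqref{e:D}.
\end{proof}

\section{Proof of Proposition \ref{p:pair}(1)}

Call a pair $(s,\Xi)$ \emph{admissible} if $s\le1/R$ and
\[
\Xi\subset\{k\in\R^d:\ \la/2-1/s\le|k|\le2\la+1/s,\ |k_\perp|\le1/s\}.
\]
To keep track of localization near $Z$, we use the norm
\[
\|v\|_s=\|v\|+\la\|v\|_{L^2(\{\dist(\cdot,Z)>2c_0-9r\})} .
\]
Let $M(s,\Xi)$ be the least constant such that
\[
|I_T(v)|\le M(s,\Xi)\,T^{1/2}D\|v\|_s
\]
for all $u$, all $T\le s^2$, and all $v$ with spectrum in $\Xi$. By \eqref{e:crude} it is finite, and $M(s,\Xi)\lesssim1$ when $s\le\la^{-1/2}$.

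Let $s\ge\la^{-1/2}$. The relevant packets are those with $\dist(x,Z)\le2c_0$ and $\dist(\xi,\Xi)\le1/s$. They have $|\xi|\approx\la$ and $|\xi_\perp|\le2/s$. So their rays make a small angle with $H$, and stay in $\cN$ for $t\le s^2$. Fix a large constant $C_1$, depending only on $W$ and $H$. On a time interval $J$, we call a packet
\begin{itemize}
\item \emph{deep} if $\theta^-(J,p)\ge1$;
\item \emph{shallow} if $\theta^-(J,p)<1$ and $\theta^+(J,p)\le C_1$;
\item \emph{critical} if $\theta^-(J,p)<1$ and $\theta^+(J,p)>C_1$.
\end{itemize}
For $J\subset[0,s^2]$, Lemma \ref{l:geom}(b) gives $\theta^+\le C_0\theta^-+C(1+\la s^2)r^\gamma$. Since $\la\delta^{\gamma+2}=1$,
\begin{equation}\label{e:nocrit}
\text{no relevant packet is critical when }r\le\delta .
\end{equation}

\begin{lemma}\label{l:step}
Let $(s,\Xi)$ be admissible, with $s\ge\la^{-1/2}$ and $|k_\perp|\le K$ on $\Xi$, where $K\ge1$. Let $n\ge9$. Suppose that, whenever $[0,T]\subset[0,s^2]$ is cut into intervals $J_j$ at the multiples of $s^2/n$, each relevant packet is critical on at most $\nu$ of them. Put $s'=s/\sqrt n$ and $\Xi'=\Xi+\overline B(0,2/s)$. Then $(s',\Xi')$ is admissible, and
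\[
M(s,\Xi)^2\lesssim n+\big(\log^2\la+\min\{nrK,\nu\}\big)M(s',\Xi')^2 .
\]
\end{lemma}

\begin{proof}
Admissibility follows from $s'\le s/3$. Write $M'=M(s',\Xi')$. Let $v$ have spectrum in $\Xi$ and $\|v\|_s=1$.

1) Let $a$ be the restriction of $\cT v$ to $\dist(x,Z)\le2c_0-8r$. By Lemma \ref{l:packets}(b), $\|\cT v-a\|\lesssim\la^{-1}$. So by \eqref{e:crude} it is enough to estimate $I[1]$, in the notation of Lemma \ref{l:basic}.

Let $q(p)$ be bounded and $0\le t\le s^2$. By Lemma \ref{l:packets}, the function $U(t)\cT^*(qa)$ has spectrum in $\Xi'$, and outside $\{\dist(\cdot,Z)\le2c_0-3r\}$ it is a negligible multiple of $\|qa\|$. Its $\|\cdot\|_{s'}$ norm is therefore $\lesssim\|qa\|$. Hence, for every interval $J$ contained in some $J_j$,
\begin{equation}\label{e:ind}
\Big|\int_J\ip{\la Wu}{U(t)\cT^*(qa)}\,dt\Big|\lesssim M'|J|^{1/2}D\|qa\| .
\end{equation}

2) If $p$ is deep on some $J_j$, let $J_-$ and $J_+$ be the first and last such intervals, and put
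\[
b_0(t,p)=\frac{\theta^-(J_-\cap[0,t],p)}{\theta^-(J_-,p)}-\frac{\theta^-(J_+\cap[0,t],p)}{\theta^-(J_+,p)} .
\]
Otherwise put $b_0=0$. Then $0\le b_0\le1$. The function $b_0$ vanishes before $J_-$ and after $J_+$, and equals $1$ between them. Also $b_0(0)=b_0(T)=0$, $|\partial_tb_0|\lesssim\la$, and
\[
\int_0^T\frac{|\partial_tb_0|^2}{\la W^-}\,dt\le2 .
\]
So \eqref{e:strong} gives $|I[b_0]|\lesssim T^{1/2}D$. Write $1-b_0=b_1+b_2+b_3$, according to whether $p$ is shallow, critical or deep on the interval $J_j$ containing $t$.

3) We have $\int_0^T\la W^+b_1^2\,dt\le2nC_1$. So \eqref{e:weak} gives $|I[b_1]|\lesssim n^{1/2}T^{1/2}D$.

4) On $J_j$, the function $b_2$ is the indicator of a set $S_j$ of critical packets, independent of $t$. By \eqref{e:ind} and Cauchy--Schwarz,
\[
|I[b_2]|\lesssim M'T^{1/2}D\Big(\sum_j\|1_{S_j}a\|^2\Big)^{1/2}.
\]
The sum is at most $\nu$. We show that it is also $\lesssim nrK$. Take $C_1\ge NC_0$. Each relevant packet in $S_j$ then lies in one of the sets
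\[
S_j^i=\Big\{p:\ \theta^-(J_j,p)<1,\ \ \la\int_{J_j}(1_{B_i}W_r^+)(x+2t\xi)\,dt\ge C_0\Big\}.
\]
If $(x,\xi)\in S_j^i$ and $4r\le\tau\le c$, then Lemma \ref{l:geom}(a) shows that $(x+\tau e_i,\xi)$ is deep on $J_j$, so it is not in $S_j^i$. Thus $\bigcup_iS_j^i$ is $4r$-thin for each fixed $\xi$. Apply Lemma \ref{l:thin} to $\cT v(\cdot,\xi)$ and integrate in $\xi$. Since $\nabla_\perp\cT v=\cT\nabla_\perp v$, we get $\|1_{S_j}a\|^2\lesssim rK$.

5) Let $G_j$ be the set of packets for which $J_j$ is $J_-$ or $J_+$, so that $\sum_j1_{G_j}\le2$. On $J_j$, the function $b_3$ vanishes unless $p\in G_j$. It is monotone in $t$ there, with values in $[0,1]$ and $|\partial_tb_3|\lesssim\la$. We use the Rademacher--Menshov decomposition. For $t\in J_j$, let $t_m$ be the left endpoint of the $m$th generation dyadic subinterval of $J_j$ containing $t$. With $m_0=\lceil2\log_2\la\rceil$,
\[
b_3(t)=b_3(t_0)+\sum_{m=1}^{m_0}\big(b_3(t_m)-b_3(t_{m-1})\big)+O(\la^{-1}).
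\]
The error contributes $O(TD)$, by \eqref{e:D}. For $0\le m\le m_0$, the $m$th term equals a function $q_J(p)$, independent of $t$, on each $m$th generation interval $J$. By monotonicity, $\sum_Jq_J^2\le1_{G_j}$ for each $j$ and $m$. So \eqref{e:ind} and Cauchy--Schwarz, applied to all $J$ in all $J_j$, bound the contribution of each generation by $CM'T^{1/2}D$. Hence $|I[b_3]|\lesssim(1+M'\log\la)T^{1/2}D$.
\end{proof}

\begin{proposition}\label{p:iterate}
Let $(s,\Xi)$ be admissible. If $s_*=sR^{-j}$ for an integer $j\ge0$, and $Rs_*\ge\la^{-1/2}$, then there is an admissible $(s_*,\Xi_*)$ with $\Xi_*\subset\Xi+B(0,1/s_*)$ and
\begin{equation}\label{e:descend}
M(s,\Xi)^2\lesssim\la^{C\e}\,\frac s{s_*}\,\big(1+M(s_*,\Xi_*)^2\big).
\end{equation}
Moreover,
\begin{equation}\label{e:M}
M(s,\Xi)^2\lesssim\la^{C\e}(1+s/\delta).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:step} $j$ times with $n=R^2$. In the first step we may take $K=1/s$, so that $nrK=\Lambda R^2$. In a later step, at the scale $\sigma$, we may take $K=3/(R\sigma)$, so that $nrK=3\Lambda R$. Since $j\le1/\e$, we have $\Lambda^j\le\la^\e$. As $R^j=s/s_*$, this gives \eqref{e:descend}.

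Suppose $s\le\max\{\delta/\Lambda,\la^{-1/2}\}$. By \eqref{e:nocrit}, we can apply Lemma \ref{l:step} with $n=R^2$ and $\nu=0$ until the scale is below $\la^{-1/2}$. This gives $M(s,\Xi)^2\lesssim R^2(\log\la)^{2/\e}$. For larger $s$, first apply \eqref{e:descend} with the least $j$ that puts $s_*$ in this range. Then $s/s_*\le\Lambda Rs/\delta$, and \eqref{e:M} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pair}(1)]
Let $[\phi]_H=1$ and $R\le K_0\le\la^{1/2}$. Using smooth Fourier multipliers, write
\[
\phi=\phi'+\sum_K\phi_K,\qquad K=2^jK_0\le\la^{1/2},\quad j\ge0 .
\]
Here $\phi_K$ has spectrum in $\{\la/2\le|k|\le2\la,\ |k_\perp|\le K\}$, on which $|k_\perp|\ge K/4$ if $K>K_0$. The term $\phi'$ contains only frequencies with $|k_\perp|\gtrsim\la^{1/2}$ or $\big||k|-\la\big|\gtrsim\la$. Thus $\|\phi'\|\lesssim\la^{-1/2}$, and $|\ip{\la Wu}{\phi'}|\lesssim D$.

The kernels of the multipliers have negligible mass outside $B(0,c_0/2)$. So each $\phi_K$ and its derivatives are negligible outside $\{\dist(\cdot,Z)\le3c_0/2\}$. For any $\psi$ with spectrum in $\Xi$, with $(s,\Xi)$ admissible, \eqref{e:crude} with $T=s^2$ gives
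\begin{equation}\label{e:top}
|\ip{\la Wu}\psi|\le M(s,\Xi)\,D\,\big(s^{-1}\|\psi\|_s+s\|(\Delta+\la^2)\psi\|_s\big).
\end{equation}
Take $\psi=\phi_K$ and $s=1/K$. For $K>K_0$ we have $\|\phi_K\|_s\lesssim1/K$. So \eqref{e:M} yields
\begin{equation}\label{e:high}
|\ip{\la Wu}{\phi-\phi_{K_0}}|\lesssim\la^{C\e}\big(1+(K_0\delta)^{-1/2}\big)D .
\end{equation}
The same bound holds for $\phi_{K_0}$ with an extra factor $K_0$. Taking $K_0=R$ proves \eqref{e:pair} with $C\e$ in place of $\e$.
\end{proof}

\section{Proof of Proposition \ref{p:pair}(2)}

Now $\omega$ is nondegenerate, so $\gamma=\beta+\frac12$ and $\delta\ge\la^{-2/5}$. Put
\[
Q=\delta^{-1/40},\qquad A=Q^{\frac1{2d(\gamma+3)}},\qquad K_0=A^{1/6}.
\]
Fix $\e$ so small that $R$, $\Lambda^{\gamma+3}$ and all the factors $\la^{C\e}$ that occur are at most $A^{1/100}$. Then \eqref{e:high} is $O(\delta^{-1/2}D)$, and only $\phi_{K_0}$ remains.

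Let $k$ be in the spectrum of $\phi_{K_0}$. By Minkowski's theorem there is a primitive vector $\ell\in\Z^d\cap H$ with $|\ell|\le Q$ and $\dist(\ell,\R k_H)\lesssim Q^{-1/d}$. Fix one such $\ell$ for each $k_H$. We call $\dist(k_H,\R\ell)$ the \emph{drift} of $k$. It is $O(\la Q^{-1/d}/|\ell|)$.

We split $\phi_{K_0}$ into the part with drift less than $Q^{20}$ and $O(\log\la)$ parts with drift in $[\kappa,2\kappa)$, where $\kappa=2^jQ^{20}$. These cutoffs depend only on $k_H$. They therefore commute with multiplication by $H$-invariant functions, and preserve the localization near $Z$.

\subsection{Large drift}

Let $\psi$ be the part with drift in $[\kappa,2\kappa)$, and let $\Xi$ be its spectrum. Put
\[
s_*=\kappa^{-1/2}\quad\text{if }\kappa\le\delta^{-7/4},\qquad s_*=A\delta\quad\text{if }\kappa>\delta^{-7/4}.
\]

\begin{lemma}\label{l:gain}
If $(s_*,\Xi_*)$ is admissible and $\Xi_*\subset\Xi+B(0,1/s_*)$, then
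\[
1+M(s_*,\Xi_*)^2\lesssim\la^{C\e}A^{-1/3}s_*/\delta .
\]
\end{lemma}

\begin{proof}
1) Consider a relevant packet at the scale $s_*$, with ray $y(t)=x+2t\xi$. Its frequency $\xi$ is within $3/s_*=o(\kappa)$ of some $k_H$ with $k\in\Xi$. Let $\ell$ be the vector chosen for $k_H$, with its sign such that $\xi\cdot\ell>0$. Define $\tau>0$ and $w\perp\ell$ by $2\tau\xi=\ell+w$. Then
\[
y(t+\tau)=y(t)+w\ \text{ in }\T^d,\qquad \tau\approx|\ell|/\la,\qquad |w|\approx|\ell|\kappa/\la\lesssim Q^{-1/d}.
\]
Also $|w_\perp|=o(|w|)$. So every vector in the span of $\xi$ and $w$ makes a small angle with $H$.

Cut $[0,\tau]$ into $O(|\ell|)$ intervals $I_i$, on each of which the ray travels a distance between $c/4$ and $c/2$. We call the intervals $I_i+j\tau$, $j\in\Z$, \emph{passes}. The maximum of $\rho$ along a pass is
\[
g_i(j)=\max_{t\in I_i}\rho(y(t)+jw).
\]
The pass is \emph{grazing} if $|g_i(j)|\le4r$.

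2) If the packet is critical on $J$, then at least $r^{-\gamma}$ grazing passes meet $J$. To see this, note first that $W^+=0$ on passes with $g_i(j)<-4r$. By Lemma \ref{l:geom}(b), every other pass adds $O(r^\gamma)$ to $\theta^+-C_0\theta^-$. Next, suppose $\rho>4r$ at a point of the ray. Since $\rho$ is $C^2$, we have $\rho\ge2r$ on an adjacent segment of length $\approx r^{1/2}$, on the side where the derivative of $\rho$ is nonnegative. This segment adds $\gtrsim r^\gamma$ to $\theta^-(J)$, unless it is near an end of $J$. As $\theta^-(J)<1$, only $O(r^{-\gamma})$ passes meeting $J$ have $g_i(j)>4r$. Thus $\theta^+(J)\lesssim1+r^\gamma G$, where $G$ is the number of grazing passes meeting $J$. The claim follows if $C_1$ is large.

3) Fix $i$, and let the real variable $j$ range over a \emph{block} of length $c/(2|w|)$. The points $y(t)+jw$, $t\in I_i$, fill a parallelogram of diameter at most $c$. If $g_i\ge-4r$ somewhere in the block, Lemma \ref{l:geom}(c) applies on this parallelogram. Then $\rho(y(t)+jw)+c'|w|^2j^2$ is jointly concave in $(t,j)$, for a fixed $c'>0$. Hence $g_i(j)+c'|w|^2j^2$ is concave. It follows that, within the block, $\{|g_i|\le4r\}$ consists of at most two intervals, each of length $O(r^{1/2}/|w|)$. The times $[0,s_*^2]$ involve $O(1+s_*^2\kappa)$ blocks.

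4) Suppose $\kappa\le\delta^{-7/4}$, and take $n=Q^4$. There are $O(1)$ blocks. So the grazing passes lie in $O(Q)$ time intervals, each of length
\[
O\big(\tau+\tau r^{1/2}/|w|\big)=O\big(Q/\la+r^{1/2}s_*^2\big)=O(s_*^2/n).
\]
Here we used $\kappa\le\la^{7/10}$ and $r\le\Lambda Q^{-10}$. By step 2, Lemma \ref{l:step} applies with $\nu\lesssim Q$. Using \eqref{e:M} and $s_*/\delta\ge\delta^{-1/8}=Q^5$, we get
\[
M(s_*,\Xi_*)^2\lesssim Q^4+\la^{C\e}Q\big(1+Q^{-2}s_*/\delta\big)\lesssim\la^{C\e}Q^{-1}s_*/\delta .
\]

5) Suppose $\kappa>\delta^{-7/4}$. By step 3, the total number of grazing passes is
\[
G\lesssim|\ell|(1+s_*^2\kappa)(1+r^{1/2}/|w|)\lesssim Q+\la r^{1/2}/\kappa+\la s_*^2\big(|w|+r^{1/2}\big).
\]
Since $r=\Lambda A\delta$ and $\la\delta^\gamma=\delta^{-2}$,
\[
r^\gamma G\lesssim(\Lambda A)^{\gamma+3}\big(Q\delta^\gamma+\delta^{1/4}+Q^{-1/d}\big)=o(1).
\]
By step 2, no packet is critical. Lemma \ref{l:step} with $\nu=0$ and $n=A^{2/3}$, followed by \eqref{e:M}, gives $M(s_*,\Xi_*)^2\lesssim\la^{C\e}A^{2/3}$. This is the claim, because $s_*/\delta=A$.
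\end{proof}

Choose $s=s_*R^j$ with $1/(RK_0)<s\le1/K_0$. Combining \eqref{e:top}, \eqref{e:descend} and Lemma \ref{l:gain}, we obtain
\[
|\ip{\la Wu}\psi|\lesssim\la^{C\e}\big(A^{-1/3}s/\delta\big)^{1/2}s^{-1}D\lesssim\la^{C\e}A^{-1/12}\delta^{-1/2}D .
\]
The sum over the $O(\log\la)$ values of $\kappa$ is $O(\delta^{-1/2}D)$.

\subsection{Small drift}

Write the remaining part as $\sum_\ell\psi_\ell$, grouping frequencies by the line $\R\ell$. Then $\sum[\psi_\ell]_H^2\lesssim1$, and the spectrum of $\psi_\ell$ is within $2Q^{20}$ of $\R\ell$. Define
\[
\delta_\ell=\delta|\ell|^{\frac1{\gamma+2}},\qquad m_\ell(x)=\max_{x+\R\ell}\rho .
\]
The function $m_\ell$ is $1$-Lipschitz, $\delta\le\delta_\ell\le Q\delta$, and $\la\delta_\ell^\gamma/|\ell|=\delta_\ell^{-2}$.

\begin{lemma}\label{l:closed}
The following hold uniformly in $\ell$, for $x\in\cN$.
\begin{enumerate}
\item[(a)] The set $\{|m_\ell|\le3\delta_\ell\}\cap\cN$ is $12\delta_\ell$-thin.
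\item[(b)] If $m_\ell(x)\ge\delta_\ell/2$, then $\rho\ge\delta_\ell/4$ on a part of $x+\R\ell$ of length $\gtrsim\delta_\ell^{1/2}$.
\item[(c)] If $m_\ell(x)\le3\delta_\ell$, then the part of $x+\R\ell$ where $\rho\ge-\delta_\ell$ has length $\lesssim\delta_\ell^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the maximum defining $m_\ell(x)$ is attained in $B_i$, then $m_\ell(x+te_i)\ge m_\ell(x)+t/2$ for $0\le t\le c$. This gives (a). Taylor's formula at the maximum gives (b).

For (c), lift the geodesic and the balls $B_i$ to $\R^d$. A point $y\in x+\R\ell$ with $\rho(y)\ge-\delta_\ell$ lies in $B_i+n$ for some $i$ and some $n\in\Z^d$. Sort these points into classes according to $i$ and $n\bmod2$. Let $y,y'$ be in the same class. Then $y-n$ and $y'-n'$ lie in $B_i$, and their midpoint projects to a point of the geodesic. Their difference lies in $H$, because $B_i$ is small and $\Z^d$ projects to a lattice in $H^\perp$. So Lemma \ref{l:geom}(c) and $m_\ell\le3\delta_\ell$ give
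\[
|(y-y')-(n-n')|\lesssim\delta_\ell^{1/2}=o(1/|\ell|).
\]
Lattice points off $\R\ell$ are at distance at least $1/|\ell|$ from it, so $n-n'\in\Z\ell$. Hence each of the $2^dN$ classes lies in an arc of length $O(\delta_\ell^{1/2})$ of the closed geodesic.
\end{proof}

Let $\chi_\ell$ be the indicator of $\{m_\ell\le3\delta_\ell/2\}$, mollified at the scale $\delta_\ell/2$. It is constant along $\ell$, equals $1$ where $m_\ell\le\delta_\ell$, and vanishes where $m_\ell\ge2\delta_\ell$. Put
\[
F_\ell=(\Delta+\la^2)\big((1-\chi_\ell)\psi_\ell\big).
\]
This is supported in $\{m_\ell\ge\delta_\ell\}$. The commutator $[\Delta,\chi_\ell]$ differentiates $\psi_\ell$ only orthogonally to $\ell$, which costs a factor $O(Q^{20})=O(1/\delta_\ell)$. So Lemmas \ref{l:thin} and \ref{l:closed}(a) give, up to negligible errors,
\begin{equation}\label{e:layer}
\|\psi_\ell\|_{L^2(\{|m_\ell|\le3\delta_\ell\})}\lesssim\delta_\ell^{1/2}[\psi_\ell]_H,\qquad
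\|F_\ell\|\lesssim\delta_\ell^{-3/2}[\psi_\ell]_H .
\end{equation}

We now use packets at the scale $s$ given by $T=s^2=4Q/\la$. Then $r=o(\delta)$ and $T\la^{1/2}\lesssim\delta$. The transforms $\cT(\chi_\ell\psi_\ell)$ and $\cT F_\ell$ are negligible unless $x\in\cN$ and $\xi$ is within $2/s$ of the spectrum of $\psi_\ell$. These sets of $\xi$ are disjoint for different $\ell$, since the lines $\R\ell$ meet at angles at least $Q^{-2}$. So contributions from different $\ell$ add in squares.

During $[0,T]$, the ray of such a packet stays within $6s$ of $x+\R\ell$. It goes around this geodesic at least once, and $\approx\la T/|\ell|$ times. With $\theta^\pm=\theta^\pm([0,T],\cdot)$, Lemma \ref{l:closed}(b) and (c) give
\[
\theta^-\gtrsim T\delta_\ell^{-2}\ \text{ if }m_\ell(x)\ge\delta_\ell/2,\qquad
\theta^+\lesssim T\delta_\ell^{-2}\,1_{\{m_\ell(x)\ge-\delta_\ell\}}\ \text{ if }m_\ell(x)\le3\delta_\ell .
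\]

Apply \eqref{e:crude}, then \eqref{e:weak} with $b=1$, then Lemma \ref{l:packets}(b) and \eqref{e:layer}. We get
\[
\Big|\Big\langle\la Wu,\sum_\ell\chi_\ell\psi_\ell\Big\rangle\Big|
\lesssim D\Big(\sum_\ell\delta_\ell^{-2}\,\delta_\ell\,[\psi_\ell]_H^2\Big)^{1/2}+D+T\la^{1/2}\delta^{-3/2}D\lesssim\delta^{-1/2}D .
\]
For the rest, use $i\la Wu=(\Delta+\la^2)u+f$, then \eqref{e:mass} and \eqref{e:layer}:
\begin{align*}
\Big|\Big\langle\la Wu,\sum_\ell(1-\chi_\ell)\psi_\ell\Big\rangle\Big|
&\lesssim\Big|\Big\langle u,\sum_\ell F_\ell\Big\rangle\Big|+D\\
&\lesssim D\Big(\sum_\ell\delta_\ell^{2}\,\delta_\ell^{-3}\,[\psi_\ell]_H^2\Big)^{1/2}+T\la^{1/2}\delta^{-3/2}D+D\lesssim\delta^{-1/2}D .
\end{align*}
This completes the proof of Proposition \ref{p:pair}. \qed

\section{Proof of Theorem \ref{t:lower}}

Let $\ell\in\Z^d$ be the primitive direction of the given geodesic, and let $H=\R\ell$. We regard $m=m_\ell$ as a function on the flat torus $Y=\T^d/H$. Take $k=2\pi j\ell$ with $j\in\Z$ large. In this section put $\delta=|k|^{-1/(\gamma+2)}$, and let $\Omega=\{m<4\delta\}\subset Y$.

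For small $\delta$, the set $\{m\le6\delta\}$ lies in $\cN$. As in Lemma \ref{l:closed}(a), the layer $\{|m|\le6\delta\}$ is $O(\delta)$-thin, so it has measure $O(\delta)$. By Lemma \ref{l:geom}(a), each point of the layer is within $O(\delta)$ of $Y\setminus\Omega$.

The set $\Omega$ contains a fixed ball, so its first Dirichlet eigenvalue $E_1$ is bounded. Let $\psi\ge0$ be a normalized eigenfunction, extended by zero. It is a subsolution, so it is uniformly bounded. Since $\partial\omega$ is $C^2$ near $\cG$, each point near $\cG$ with $\rho=4\delta$ lies on the boundary of a ball of fixed radius contained in $\{\rho\ge4\delta\}$. Projecting these balls to $Y$ shows that $\Omega$ satisfies a uniform exterior ball condition. The usual barrier argument gives $\psi\lesssim\dist(\cdot,Y\setminus\Omega)$. Hence $\psi\lesssim\delta$ on $\{m\ge-\delta\}$.

Let $\psi_\delta$ be the mollification of $\psi$ at the scale $\delta$, and put
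\[
\la^2=|k|^2+E_1,\qquad h=\psi_\delta e^{ik\cdot x},\qquad F=(\Delta+\la^2)h .
\]
Then $\|h\|\approx1$, since $\psi$ is bounded in $H^1$. The function $e^{-ik\cdot x}F$ is supported in $\{3\delta\le m\le5\delta\}$, and its derivatives of order $n$ are $O(\delta^{-1-n})$. So $\|F\|\lesssim\delta^{-1/2}$. Because $\omega$ has order at most $\eta$, the average of $W$ is $O(\delta^\gamma)$ on almost every parallel geodesic with $m\le5\delta$. Therefore
\[
\la\|W^{1/2}h\|^2\lesssim\la\delta^\gamma\cdot\delta^2\cdot\delta\lesssim\delta .
\]

Let $u=P_\la^{-1}h$, and use packets with $T=s^2=|\ell|/\la$. Since $\gamma>0$, we have $r=o(\delta)$ for small $\e$. So $\cT F$ is negligible unless $|\xi-k|\le2/s$ and $2\delta\le m(x)\le6\delta$. For such packets, the last hypothesis of the theorem gives $\theta^-\gtrsim\delta^\gamma\approx T\delta^{-2}$. By \eqref{e:mass}, $|\ip uF|\lesssim\delta^{1/2}D$. Thus
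\[
1\lesssim\|h\|^2=-\ip uF+i\ip{\la Wu}h\lesssim\delta^{1/2}D .
\]
With \eqref{e:D}, this gives $\delta^{-1}\lesssim\|u\|+1+\la^{-2}\|u\|^2$. Hence $\|P_\la^{-1}\|\gtrsim\la^{1/(\gamma+2)}$ along this sequence of $\la$. \qed

\section{Proof of Proposition \ref{p:generic}}

Let $\mathrm{II}$ be the second fundamental form of $\partial\omega_0$. For $1\le n\le d-1$, let $X_n$ be the manifold of pairs $(z,V)$, where $z\in\partial\omega_0$ and $V$ is an $n$-dimensional subspace of $T_z\partial\omega_0$. It is defined by the condition that the normal at $z$ annihilate $V$. The derivative of this condition in $z$ is $\dot z\mapsto\mathrm{II}(\dot z,\cdot)|_V$. So $(z,V)$ is a critical point of the projection of $X_n$ to the Grassmannian exactly when $\mathrm{II}(v,\cdot)=0$ for some nonzero $v\in V$. By Sard's theorem, for almost every $\mathcal R$, no rational subspace $H$ makes $\mathcal R^{-1}H$ a critical value.

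Fix such an $\mathcal R$. Suppose a glancing line with direction $\mathcal Rv$ touches $\partial\omega$ at the image of $z$, and $\mathrm{II}(v,v)=0$. Its closure is a translate of a subtorus $H$, and it misses $\omega$. So $V=\mathcal R^{-1}H$ is tangent at $z$, and $\mathrm{II}$ is semidefinite on $V$. If $\omega_0$ is convex, or if $\dim V=d-1$, then $\mathrm{II}$ is semidefinite on the whole tangent space. Then $\mathrm{II}(v,\cdot)=0$, contrary to the choice of $\mathcal R$.

The remaining case is $d=3$, $V=\R v$ and $\mathrm{II}(v,\cdot)\ne0$. Let $F$ be a defining function of $\omega_0$. The pairs $(z,v)\in\R^3\times\mathbb S^2$ with $F=\partial_vF=\partial_v^2F=0$ and $\mathrm{II}(v,\cdot)\ne0$ form a smooth surface. This is because $\nabla F$ and $(\nabla^2F)v$ are independent vectors in $v^\perp$ at such pairs. Since our line does not enter $\omega_0$, we also have $\partial_v^3F(z)=0$. Hence $(v,0)$ is tangent to this surface, and $v$ is a critical value of its projection to $\mathbb S^2$. By Sard's theorem again, for almost every $\mathcal R$ this happens for no $v$ such that $\mathcal Rv$ is a rational direction. \qed

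\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{l:order}]
Let $F$ be a defining function, so that $|F|\approx|\rho|$. The pairs $(z,v)\in\partial\omega\times\mathbb S^{d-1}$ for which $z+\R v$ is undamped form a compact set. So there is $c>0$ such that, for each $(x,v)$ in a neighborhood of this set, some $j$ with $1\le j\le\eta$ satisfies $|\partial_t^jF(x+tv)|\ge c$ for all $|t|\le c$. By the standard sublevel set estimate, the part of this interval where $|\rho|\le r$ has length $O(r^{1/j})$. Now let $r$ be small, and take a unit segment close to an undamped one. Each of its points with $|\rho|\le r$ gives a pair in this neighborhood, and a bounded number of the corresponding intervals cover all such points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:thin}]
By translation invariance,
\[
\int_{S_i}|F|^2=\frac1c\int_{\T^d}\int_0^c(1_{S_i}|F|^2)(x+te_i)\,dt\,dx\le\frac rc\int_{\T^d}\sup_{0\le t\le c}|F(x+te_i)|^2\,dx .
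\]
By the fundamental theorem of calculus, the last integral is at most $\|F\|^2+2c\|F\|\|\partial_{e_i}F\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:packets}]
Fix a Schwartz function $g$ on $\R^d$ with $\|g\|=1$ whose Fourier transform is supported in the unit ball. Let $g_s(z)=s^{-d/2}g(z/s)$, and define
\[
\cT v(x,\xi)=(2\pi)^{-d/2}\int_{\R^d}v(x+z)\overline{g_s(z)}e^{-i\xi\cdot z}\,dz .
\]
Plancherel's theorem gives $\int|\cT v(x,\xi)|^2d\xi=\int|v(x+z)|^2|g_s(z)|^2dz$. This shows that $\cT$ is an isometry, and proves (b). With the unitary Fourier transform, $\cT e^{ik\cdot x}=e^{ik\cdot x}\,\overline{\widehat{g_s}(k-\xi)}$. This proves (a).

For a window $G\in L^2(\R^d)$, define
\[
\mathcal S_Ga(y)=\int G(z)\check a(y-z,z)\,dz,\qquad \check a(x,z)=(2\pi)^{-d/2}\int a(x,\xi)e^{i\xi\cdot z}\,d\xi .
\]
Then $\cT^*=\mathcal S_{g_s}$. By Cauchy--Schwarz and Plancherel, $\|\mathcal S_Ga\|\le\|G\|\|a\|$. If $G$ vanishes outside $B(0,r)$, the same argument gives
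\begin{equation}\label{e:window}
\int w|\mathcal S_Ga|^2\le\|G\|^2\iint_{|z|<r}w(x+z)|\check a(x,z)|^2\,dz\,dx\le\|G\|^2\iint w_r^+(x)|a(x,\xi)|^2\,dx\,d\xi .
\end{equation}
The identity $|k|^2=|k-\xi|^2+2k\cdot\xi-|\xi|^2$ shows that $U(t)\cT^*a=\mathcal S_Ga_t$, where
\[
G=e^{it\Delta}g_s,\qquad a_t(x,\xi)=e^{it(\la^2+|\xi|^2)}a(x-2t\xi,\xi).
\]
For $0\le t\le s^2$, the window $G$ is the $s$-dilate of a function in a bounded set of Schwartz functions. So its norm outside $B(0,r)$ is negligible. Let $\Phi$ be $\mathcal S_Ga_t$ with $G$ replaced by $1_{B(0,r)}G$. Then (c) follows from \eqref{e:window}.
\end{proof}

\end{document}
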